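\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that Eulerian digraphs have\\ large feedback arc sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3em}
\begin{abstract}
Let $\beta(G)$ be the least number of arcs that must be deleted from a
digraph $G$ to destroy all of its directed cycles. Huang, Ma, Shapira,
Sudakov and Yuster proved that $\beta(G)\ge m^2/2n^2+m/2n$ when $G$ is
Eulerian with $n$ vertices and $m$ arcs. We prove this in a few lines, by
placing the vertices on a circle and adding up the clockwise lengths of the
arcs in two ways. The same count gives a stronger bound in terms of the
degrees, and determines all cases of equality.
\end{abstract}

\section{Introduction}

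An undirected graph with many edges is far from acyclic, whereas a digraph
can have an arc between every two vertices and no directed cycle at all.
Density does force cycles if the digraph is {\em Eulerian}, meaning that each
vertex is entered and left by the same number of arcs. We call this number
the {\em degree} of the vertex. Our digraphs have no loops or parallel arcs.
They may contain $2$-cycles and need not be connected.

A set of arcs that meets every directed cycle of $G$ is called a
{\em feedback arc set}, and $\beta(G)$ stands for the size of a smallest one.
Determining $\beta(G)$ is NP-hard even for Eulerian digraphs \cite{PP}. For
this class, however, Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY}
found a sharp lower bound, which they applied to obtain short cycles and
Eulerian subgraphs of large minimum degree.

\begin{theorem}[\cite{HMSSY}]\label{t:main}
If $G$ is an Eulerian digraph with $n$ vertices and $m$ arcs, then
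$$\beta(G)\ge \frac{m^2}{2n^2}+\frac{m}{2n}\;.$$
\end{theorem}

The only earlier proof we know of is the original one. It first removes the
$2$-cycles, orders the vertices on a line, and divides the arcs into short
and long ones. It then averages over pairs of cuts, with an extra argument
for odd $n$. This leads to an integer optimization problem in $2n$ variables,
which is solved through four claims and a case analysis. The purpose of this
note is to replace all of these steps by one double count.

Two ideas are kept from \cite{HMSSY}: to bound the number of backward arcs of
an order by summing arc lengths, and to use that $d$ distinct lengths add up
to at least $1+\cdots+d$. The change is that we measure each arc
{\em clockwise around a circle, from its tail to its head}, even when the
other way round is shorter. The total length is then exactly $n$ times the
number of backward arcs. For a single cycle this is the familiar fact that
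the backward arcs count its winding number, which underlies the work on
cyclic orders of Bessy and Thomass\'e \cite{BT} and of Charbit and Seb\H{o}
\cite{CS}. Our contribution is to observe that these ingredients together
give Theorem \ref{t:main} at once. No result of these papers is assumed.

For an integer $t$ with $0\le t\le n-1$, let $C(n,t)$ be the digraph on
$\{1,\ldots,n\}$ in which each $i$ sends arcs to $i+1,\ldots,i+t$ modulo $n$.
These digraphs were used in \cite{HMSSY} to show that Theorem \ref{t:main} is
tight. Our proof shows that there are no other examples.

\begin{proposition}\label{p:equality}
Equality holds in Theorem \ref{t:main} if and only if $n$ divides $m$ and $G$
is isomorphic to $C(n,m/n)$.
\end{proposition}

Both statements are proved in Section 2. In Section 3 we record two sharper
forms of the bound and compare the argument with the original.

\section{Feedback arc sets}

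Let $G=(V,E)$ be an Eulerian digraph whose vertices are labelled
$1,\ldots,n$. Call an arc $(i,j)$ {\em forward} if $i<j$ and {\em backward}
if $i>j$, and define its {\em length} to be
$$
\ell(i,j)=
\begin{cases}
j-i & \text{if $(i,j)$ is forward,}\\
j-i+n & \text{if $(i,j)$ is backward.}
\end{cases}
$$
If $1,\ldots,n$ are written clockwise around a circle, this is the number of
clockwise steps from $i$ to $j$. In particular, the lengths of the arcs
leaving any one vertex are distinct positive integers.

\begin{lemma}\label{l:length}
If $b$ of the arcs are backward, then $\sum_{(i,j)\in E}\ell(i,j)=nb$.
\end{lemma}

\begin{proof}
By definition, the total length is $nb+\sum_{(i,j)\in E}(j-i)$. The last sum
is zero, since each vertex occurs as often as a head as it does as a tail.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}~
Let $F$ be a feedback arc set of size $\beta(G)$. As $G-F$ is acyclic, we can
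label the vertices $1,\ldots,n$ so that all arcs of $G-F$ are forward. Then
$G$ has $b\le\beta(G)$ backward arcs. Let $d_i$ be the degree of vertex $i$,
so that $\sum_i d_i=m$. The $d_i$ arcs leaving $i$ have distinct lengths,
which therefore add up to at least $1+2+\cdots+d_i$. By Lemma \ref{l:length}
and the Cauchy--Schwarz inequality $\sum_i d_i^2\ge m^2/n$,
\begin{equation}\label{e:main}
n\beta(G)\;\ge\; nb\;=\sum_{(i,j)\in E}\ell(i,j)
\;\ge\;\sum_{i=1}^n\frac{d_i^2+d_i}{2}
\;\ge\;\frac{m^2}{2n}+\frac{m}{2}\;.
\end{equation}
Dividing by $n$ gives the theorem. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{p:equality}.}~
If $G$ attains the bound, then equality holds throughout \eqref{e:main}.
Equality in the last step means that every $d_i$ equals $t=m/n$, so $t$ is an
integer. Equality in the step before it means that the arcs leaving each
vertex have lengths exactly $1,\ldots,t$. Thus $G=C(n,t)$ in the chosen
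labelling.

Conversely, $C(n,t)$ is Eulerian, and its $m=nt$ arcs have total length
$n(t^2+t)/2$. By Lemma \ref{l:length}, it has $(t^2+t)/2=m^2/2n^2+m/2n$
backward arcs. These meet every directed cycle, so the bound is attained.
\qed

\section{Concluding remarks}

Stopping one step before the end of \eqref{e:main} shows that an Eulerian
digraph with degrees $d_1,\ldots,d_n$ satisfies
\begin{equation}\label{e:degrees}
\beta(G)\;\ge\;\frac1n\sum_{i=1}^n\binom{d_i+1}{2}
\;=\;\frac{m^2}{2n^2}+\frac{m}{2n}
+\frac1{2n}\sum_{i=1}^n\Big(d_i-\frac mn\Big)^2 .
\end{equation}
So half the variance of the degrees may be added to the bound in Theorem
\ref{t:main}.

When $n$ does not divide $m$, the optimization in \cite{HMSSY} gives slightly
more than Theorem \ref{t:main} for digraphs without $2$-cycles, namely
$\beta(G)\ge tm/n-\binom t2$ with $t=\lceil m/n\rceil$. This also follows
from \eqref{e:degrees}, and for all Eulerian digraphs. Indeed, any integers
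$d$ and $t$ satisfy $(d-t)(d-t+1)\ge0$, which rearranges to
$\binom{d+1}{2}\ge td-\binom t2$. It remains only to average over
$d=d_1,\ldots,d_n$.

Finally, the circle is already implicit in \cite{HMSSY}. In our notation, the
inequality obtained there from pairs of cuts reads
$$nb\;\ge\sum_{(i,j)\in E}\min\{|i-j|,\;n-|i-j|\}\;.$$
Here each arc is charged the shorter of its two distances around the circle,
so its direction is forgotten, and two arcs with the same tail may receive
the same charge. Using the clockwise distance turns this inequality into the
identity of Lemma \ref{l:length}, and also makes the charges at each tail
distinct. This is why $2$-cycles, long arcs and the parity of $n$ need no
separate treatment.

\end{document}
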